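\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Ad}{{\mathbf A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kb}{{\bar k}}
\newcommand{\red}{{\rm red}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\sms}{{\rm ss}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}
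\title[Rational Curves and Strong Approximation]{Rational Curves, Principal Bundles and Strong Approximation at All Places.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X$ be a smooth variety over a number field on which a connected linear group has an open orbit with connected stabilizers. We show that the rational points are dense in the (non-empty) Brauer--Manin set, no place being omitted, if and only if all regular functions on $X$ are constant. For $X$ without non-constant units we determine all finite sets of places off which strong approximation with Brauer--Manin obstruction holds.
\end{abstract}
\maketitle

\section{Survey}
Let $X$ be a smooth geometrically integral variety over a number field $k$, and let $S$ be a finite set of places. We write $\Ad$ for the adeles of $k$, $\Ad^S$ for the adeles without the components in $S$, and $X(\Ad)^{\Br}$ for the set of adelic points orthogonal to $\Br X$. One says that $X$ satisfies {\em strong approximation with Brauer--Manin obstruction off $S$} if $X(k)$ is dense in the projection of $X(\Ad)^{\Br}$ to $X(\Ad^S)$.

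For non-complete varieties there is an obstacle which the Brauer group does not see. Since $k$ is discrete in $\Ad$, a regular function which is bounded at the places of $S$ takes only finitely many values on the rational points of any compact subset of $X(\Ad^S)$. If $S$ is empty, this applies to every regular function.

We call $X$ {\em almost homogeneous} if a connected linear $k$-group $G$ acts on $X$ with an open orbit $U$ whose geometric stabilizers are connected.

\begin{question}\label{question}
Are the Brauer group and the bounded regular functions the only obstructions to strong approximation on an almost homogeneous variety?
\end{question}

For simply connected semisimple groups the answer is yes, by the theorem of Kneser and Platonov (\cite{PR}, theorem~7.12). For complete $X$ the question is one of weak approximation, and it was answered by Sansuc \cite{Sa} and Borovoi \cite{Bv}.

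For non-complete $X$ most results assume that $S$ is non-empty and that no almost $k$-simple factor of $G$ is compact at all places of $S$. Under hypotheses of this kind homogeneous spaces were treated by Colliot-Th\'el\`ene and Xu \cite{CTX}, Harari \cite{Ha}, and Borovoi and Demarche \cite{BD}. Their equivariant partial compactifications were treated by Cao and Xu \cite{CX} and by Cao \cite{Ca}.

Less is known when $S$ is empty. Santens \cite{St} settled the case of toric varieties by harmonic analysis on universal torsors. Wei, Xu and Zhu \cite{WXZ} found a geometric proof, which also allows the removal of any closed subset of codimension at least two. Wang \cite{Wa} has related results for varieties with a ``linear positive torsor presentation''.

In this article we answer question~\ref{question} positively, for all $G$ and all $S$.

\subsection{Approximation at all places}
\begin{theorem}\label{thm-empty}
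Let $X$ be an almost homogeneous variety over a number field $k$ with $X(\Ad)^{\Br}\ne\emptyset$.

Then $X(k)$ is dense in $X(\Ad)^{\Br}$ if and only if $\O(X)=k$.
\end{theorem}

{\sl Remarks.}
\begin{enumerate}
\item The topology is the full adelic one. At an archimedean place we approximate the given point, and not only its connected component.
\item The group need not be reductive or isotropic. For example, let $G_0$ be any absolutely simple adjoint $k$-group. In its wonderful compactification let $X$ be the union of $G_0$ and a non-empty Galois stable set of $(G_0\times G_0)$-orbits of codimension one. Then $\O(X)=k$, because a non-zero dominant weight involves every simple root.
\item Closed $G$-stable subsets of codimension at least two may be removed from $X$ without affecting the hypothesis $\O(X)=k$. In contrast to \cite{WXZ}, we do not consider subsets which are not $G$-stable.
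\end{enumerate}

\subsection{Omitting places}
We say that $f\in\O(X)$ is {\em $S$-bounded} if it is bounded on $X(k_v)$ for every $v\in S$.

\begin{theorem}\label{thm-S}
Let $X$ be as in theorem~\ref{thm-empty}, and let $S$ be a non-empty finite set of places.
\begin{itemize}
\item[a)] If all $S$-bounded regular functions are constant, then $X$ satisfies strong approximation with Brauer--Manin obstruction off $S$.
\item[b)] The converse holds if $\O(X_\kb)^*=\kb^*$.
\end{itemize}
\end{theorem}

For $X$ without non-constant units this replaces the non-compactness hypothesis on $G$ in the main theorem of \cite{Ca} by a necessary and sufficient condition on $X$. Some assumption is needed in b), since by \cite{Ha} every torus has the approximation property off the archimedean places.

\subsection{Homogeneous spaces}
Let $H$ be a $k$-subgroup of $G$. Its {\em observable hull} $H^\sharp$ is the largest subgroup with $\O(G)^{H^\sharp}=\O(G)^H$. One calls $H$ {\em epimorphic} if $H^\sharp=G$, that is, if $\O(G/H)=k$.

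\begin{corollary}\label{cor-hom}
Let $G$ be a connected linear $k$-group, $H$ a $k$-subgroup and $X=G/H$.
\begin{itemize}
\item[a)] Assume that $H$ is connected, and let $X_y$ denote the fibers of $X\to Y=G/H^\sharp$. Then the closure of $X(k)$ in $X(\Ad)$ is the union of the Brauer--Manin sets $X_y(\Ad)^{\Br}$ of the fibers over $y\in Y(k)$.
\item[b)] Assume that $G$ is semisimple and simply connected. Then the set $G(k)\cdot H(\Ad)$ is dense in $G(\Ad)$ if and only if $H$ is epimorphic.
\end{itemize}
\end{corollary}

Part b) is an adelic counterpart of results which Mozes \cite{Mo} and Weiss \cite{We} derived from Ratner's theorems. Our proof uses no ergodic theory.

\subsection{Rational curves}
The geometric input for theorem~\ref{thm-empty} is the following statement.

\begin{theorem}\label{thm-curve}
Let $X$ be almost homogeneous under $G$ with $\O(X)=k$, and let $x\in U(k)$.

Then there is an element $g\in G(k(t))$ with $g(0)=1$ such that
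\begin{enumerate}
\item $t\mapsto g(t)x$ extends to a morphism $\P^1\to X$,
\item no proper closed subgroup of $G$ contains the image of $g$.
\end{enumerate}
\end{theorem}

Complete rational curves in quotients by epimorphic subgroups were studied, over algebraically closed fields, by Bien, Borel and Koll\'ar \cite{BBK}.

We obtain $g$ by prescribing its poles (\S2). The prescribed poles define a principal $G$-bundle on $\P^1$, and $g$ exists precisely if this bundle is trivial. In \S3 we prove triviality when the poles are suitably weighted and in general position. In \S5 we use $g$ to move an adelic point at one place while keeping it almost fixed at the others. Rational curves have been used for approximation in a similar way by Swinnerton-Dyer \cite{SD}, and recently in \cite{Zh} and \cite{dP}.

\section{Arcs}
Let $G^u$ be the unipotent radical of $G$, $G^\red=G/G^u$, $G^\sms$ the derived group of $G^\red$, and $G^\tor=G^\red/G^\sms$. We write $G'$ for the kernel of $G\to G^\tor$, and $\g=\Lie G$.

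From now on we assume that $G^\sms$ is simply connected. This is achieved by replacing a Levi subgroup of $G$ by a $z$-extension. The kernel of such an extension is a torus, so stabilizers remain connected.

Representations are finite-dimensional. Representations, vectors, subspaces and subgroups are defined over $k$ unless we say otherwise. In \S\S2--5 we fix a point $x\in U(k)$ with stabilizer $H$.

\begin{definition}
An ``arc'' is an element $\gamma\in G(L((z)))$, where $L$ is a finitely generated field extension of $k$. It is called ``algebraic'' if $L/k$ is finite, and ``admissible'' if $\gamma x\in X(L[[z]])$. It is called ``integral modulo'' a normal subgroup $N$ if its image lies in $(G/N)(L[[z]])$.
\end{definition}

For a vector $w\ne0$ in a representation of $G$, let $\ord_\gamma(w)$ be the least order in $z$ of a coordinate of $\gamma w$. This is additive on tensor products. On a fixed representation it is bounded, since $z^e\gamma^{\pm1}$ are integral matrices for large $e$. A character $\chi$ is regarded as a basis vector of a one-dimensional representation. For a subspace $W$ we let $\det W$ be a basis vector of its top exterior power.

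Put $\theta_\gamma=(d\gamma/dz)\gamma^{-1}\in\g\otimes L((z))$.

\begin{lemma}\label{lem-theta}
An arc $\gamma$ is integral modulo $N$ if and only if the coefficients of the polar part of $\theta_\gamma$ lie in $(\Lie N)\otimes L$.
\end{lemma}
\begin{proof}
We may assume that $N=1$ and that $G$ is closed in $GL_n$. If $\theta_\gamma$ has no pole, the equation $dy/dz=\theta_\gamma y$ has a solution $y\in GL_n(L[[z]])$, and $y^{-1}\gamma$ is constant. The converse is clear.
\end{proof}

\subsection{Detecting regular functions}
\begin{lemma}\label{lem-detect}
There are admissible arcs $\gamma_1,\ldots,\gamma_m$ with the following property. If $w$ is a vector in any representation $V$ and $\ord_{\gamma_i}(w)\ge0$ for all $i$, then there is a $G$-morphism $X\to V$ sending $x$ to $w$.
\end{lemma}
\begin{proof}
The connected group $H$ is $k$-unirational. Hence it is generated by the images of finitely many $h\in H(k(t))$ with $h(0)=1$. As a first set of arcs we take the Laurent expansions of these $h$ at their poles on $\P^1$. If $w$ has non-negative order along all of them, then each $h(t)w$ is regular on $\P^1$, and so equals $w$. Thus $H$ fixes $w$, and we get a $G$-morphism $\phi:U\to V$ with $\phi(x)=w$.

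Now let $D$ be one of the finitely many prime divisors of $X$ outside $U$. The generic point of $U=G/H$ lifts to $G$ over a finite extension of the completion of $k(X)$ at $D$. This extension is $k$-isomorphic to $L((z))$ with $L$ finite over $k(D)$. The lift is an admissible arc $\gamma$, and $\ord_\gamma(w)\ge0$ says that $\phi$ has no pole along $D$. We add these arcs to our set. Since $X$ is normal, $\phi$ then extends to $X$.
\end{proof}

\begin{lemma}\label{lem-spec}
Let $\gamma$ be an admissible arc and $V_0$ a representation.

Then there is an admissible algebraic arc which has the same order as $\gamma$ on every vector of $V_0$, and which is integral modulo exactly the same normal subgroups.
\end{lemma}
\begin{proof}
None of the properties in question changes if we enlarge $L$ or multiply $\gamma$ on the left by an element of $G(L[[z]])$. Enlarging $L$, we may assume that $G_L$ is a rational variety. Then $G(L(z))$ is dense in $G(L((z)))$, so we may assume $\gamma\in G(L(z))$. Now there is a finitely generated $k$-algebra $A\subset L$ with $\gamma\in G(A((z)))$ and $\gamma x\in X(A[[z]])$.

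Let $e$ be an upper bound for $\ord_\gamma$ on $V_0$. Fix bases of $V_0$ and $\g$. Consider the coefficients of $z^i$, $i\le e$, in the matrix of $\gamma$ on $V_0$, and the coefficients of the polar parts of the coordinates of $\theta_\gamma$. They span a finite-dimensional $k$-subspace $F\subset A$. If $\mathfrak m$ is a maximal ideal with $F\cap\mathfrak m=0$, then reduction modulo $\mathfrak m$ creates no new $k$-linear relation between these coefficients. By lemma~\ref{lem-theta} the reduction of $\gamma$ is then as required.

It remains to find $\mathfrak m$. We may assume $\dim A\ge1$. Choose finitely many closed points of $\operatorname{Spec}A$ such that $F$ injects into the product of their residue fields, and an integral curve through them. On this curve the zeros of the non-zero elements of $F$ have bounded degree over $k$. But a curve over a number field has closed points of arbitrarily large degree.
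\end{proof}

\subsection{Weights}
For a finite family of algebraic arcs $\gamma_i\in G(L_i((z)))$, repetitions being allowed, we put
\[
d(w)=\sum_i[L_i:k]\,\ord_{\gamma_i}(w).
\]

\begin{proposition}\label{prop-weights}
Assume $\O(X)=k$.

Then there is a finite family of admissible algebraic arcs such that
\begin{itemize}
\item[a)] $d(\chi)=0$ for every $k$-character $\chi$ of $G$,
\item[b)] $d(\det W)<0$ for every subspace $W\subset\g^*$ which is not $G$-stable,
\item[c)] $G$ is the only normal subgroup modulo which all the arcs are integral.
\end{itemize}
\end{proposition}
\begin{proof}
Start with the arcs of lemma~\ref{lem-detect}, and put $p(w)=(\ord_{\gamma_i}(w))_i\in\Z^m$. Since $\O(X)=k$, any vector with $p(w)\ge0$ is fixed by $G$. Applying this to the vectors of a faithful representation of $G/N$, we see that these arcs satisfy c).

Let $E\subset\Q^m$ be the span of the $p(\chi)$. The vectors $p(\det W)$, with $W$ as in b), form a finite set $\{p(w_1),\ldots,p(w_s)\}$. Suppose that
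\[
q-\sum_l c_l\,p(w_l)\in E
\]
with $q\in\Q^m_{\ge0}$ and $c_l\in\Q_{\ge0}$. After clearing denominators, the $c_l$ are integers and the left hand side equals $p(\chi)$ for some $\chi$. The vector $w=\chi\otimes\bigotimes_lw_l^{\otimes c_l}$ has $p(w)=q\ge0$, so it is fixed by $G$. Hence $q=0$. Moreover every tensor factor of $w$ spans a $G$-stable line, so all $c_l$ vanish.

By Gordan's theorem of the alternative, there are therefore positive integers $n_i$ such that the linear form $(y_i)\mapsto\sum n_iy_i$ vanishes on $E$ and is negative on each $p(w_l)$. Apply lemma~\ref{lem-spec} to each $\gamma_i$, taking for $V_0$ the sum of the exterior algebra of $\g^*$ and a basis of the $k$-characters. This gives algebraic arcs, over fields $L_i$. After scaling we may assume that $[L_i:k]$ divides $n_i$. We take the $i$-th arc $n_i/[L_i:k]$ times.
\end{proof}

A related convexity argument for epimorphic subgroups occurs in \cite{We}.

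\section{Principal bundles on the projective line}
This section contains the proof of theorem~\ref{thm-curve}. We fix a family of arcs as in proposition~\ref{prop-weights}. The completed local ring of $\P^1$ at a point $a$ is denoted by $\O_a$.

\subsection{A family of bundles}
Take $M$ copies of our family, where $M$ will be chosen shortly. Let $J$ be the set of pairs consisting of an arc of the repeated family and a $k$-embedding of its field into $\kb$. This is a finite Galois set. Each $j\in J$ gives an element $\gamma_j\in G(\kb((z)))$, and we write $\theta_j=\theta_{\gamma_j}$. For a $k$-rational vector $w$ we have
\begin{equation}\label{eq-sum}
\sum_{j\in J}\ord_{\gamma_j}(w)=M\,d(w).
\end{equation}

Let $V\subset\g^*$ be the annihilator of the radical of $\g$, and $n=\dim V$. This is a representation of $G^\red$ whose non-zero weights are the roots. In $V\otimes\kb((z))$ we have the lattices
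\[
\Lambda_j=\gamma_j^{-1}\bigl(V\otimes\kb[[z]]\bigr),\qquad
\Lambda_j^\flat=\{\phi\in\Lambda_j:\langle\gamma_j\phi,\theta_j\rangle\in\kb[[z]]\}.
\]
Choose $r\ge1$ such that, for all $j$, the element $z^r\theta_j$ has no pole and the operator $z^r\,d/dz$ preserves $\Lambda_j^\flat$. This choice does not depend on $M$. We now fix
\[
M>rn^2.
\]

For each $j$ introduce parameters $a_j,c_{j1},\ldots,c_{jr}$, and put
\[
z_j=\sum_{l=1}^r c_{jl}(t-a_j)^l.
\]
The Galois group permutes the parameters through its action on $J$. In this way they are geometric coordinates on a product of Weil restrictions of affine spaces. Let $P$ be the open subset where the $a_j$ are distinct and all $c_{j1}\ne0$. Then $P(k)$ is Zariski dense in $P$.

Let $p$ be a point of $P$ over a field $\Omega\supset\kb$. Then $z_j$ is a local parameter at $a_j\in\P^1_\Omega$. We define vector bundles $\F_p\subset\E_p$ on $\P^1_\Omega$ with generic fiber $V\otimes\Omega(t)$. Away from the $a_j$ both are equal to $V\otimes\O$. At $a_j$ they are given by $\Lambda^\flat_j$ and $\Lambda_j$ respectively, with $z_j$ substituted for $z$. Only finitely many Laurent coefficients enter, so these bundles vary algebraically with $p$.

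Fix a maximal torus of $G^\red_\kb$ and let $\Omega$ be algebraically closed. By Grothendieck's theorem \cite{Gr}, every principal $G^\red$-bundle on $\P^1_\Omega$ is induced from $\O(1)$ by a cocharacter of this torus. We apply this to the bundle with transition functions $\gamma_j(z_j)$. It yields a cocharacter $\lambda$ and an element $g\in G^\red(\Omega(t))$, regular away from the $a_j$ and $\infty$, such that in $G^\red$
\begin{equation}\label{eq-birkhoff}
g\in G^\red(\O_{a_j})\,\gamma_j(z_j)\quad(j\in J),\qquad g\in t^\lambda\,G^\red(\O_\infty).
\end{equation}
The map $\phi\mapsto g\phi$ gives an isomorphism
\begin{equation}\label{eq-type}
\E_p\simeq\bigoplus_\alpha\O(\langle\alpha,\lambda\rangle),
\end{equation}
where $\alpha$ runs through the weights of $V$ with multiplicities.

Let $\eta$ be the generic point of $P_\kb$, and $K=\kb(P)$.

\subsection{A vanishing lemma}
The next argument is modelled on the Grauert--M\"ulich theorem (see \cite{OSS}).

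\begin{lemma}\label{lem-vanish}
We have $H^0(\P^1_K,\F_\eta)=0$.
\end{lemma}
\begin{proof}
Write $\F=\F_\eta\simeq\bigoplus\O(d_l)$ with $d_1\ge\ldots\ge d_n$, and suppose $d_1\ge0$. Let $s$ be the first index with $d_s-d_{s+1}>r$, or $s=n$ if there is none. The sum $\F'$ of the first $s$ summands is a step of the Harder--Narasimhan filtration, and
\begin{equation}\label{eq-lower}
\deg\F'\ge-rn^2.
\end{equation}

We claim that the generic fiber of $\F'$ is $W\otimes K(t)$ for a $k$-subspace $W\subset V$.

Let $\partial$ be the partial derivative on $K(t)$ with respect to one of the parameters with index $j$. It preserves all local rings of $\P^1_K$ and extends to their completions. For $e\in\Lambda_i^\flat$ we have $\partial(e(z_i))=\partial z_i\cdot(de/dz)(z_i)$, and $\partial z_i=0$ unless $i=j$. Hence $\partial\F\subset\F(r a_j)$. The induced map $\F'\to(\F/\F')(ra_j)$ is $\O$-linear, so it vanishes by the choice of $s$. Thus the generic fiber of $\F'$ is stable under $\partial$. The same argument applies to $\partial/\partial t+\sum_j\partial/\partial a_j$, which kills every $z_j$ and therefore preserves $\F$.

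The entries of the reduced echelon basis of this generic fiber are consequently killed by all these derivations, so they lie in $\kb$. Finally, the Galois group of $k$ acts on $V\otimes K(t)$, through $\kb$ and through $J$. This action preserves $\F$, hence also $\F'$. The claim follows.

Let $\E'\subset\E_\eta$ be the subbundle with generic fiber $W\otimes K(t)$. The section $\det W$ of $\det\E'$ has order $\ord_{\gamma_j}(\det W)$ at $a_j$ and order $0$ elsewhere. By \eqref{eq-sum},
\[
\deg\F'=M\,d(\det W)-\operatorname{length}(\E'/\F').
\]
If $W$ is not $G$-stable, this is at most $-M$ by proposition~\ref{prop-weights}~b).

If $W$ is $G$-stable, then $d(\det W)=0$ by a). The annihilator of $W$ is a proper ideal of $\g$ containing the radical. It is therefore the Lie algebra of a normal subgroup $N\ne G$. By c) and lemma~\ref{lem-theta} there are $\psi\in W$ and $j\in J$ such that $\langle\psi,\theta_j\rangle$ has a pole. Then $\gamma_j^{-1}\psi$ lies in $W\otimes\kb((z))$ and in $\Lambda_j$, but not in $\Lambda_j^\flat$. This happens for each of the $M$ copies of $j$, so again $\deg\F'\le-M$.

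In both cases we contradict \eqref{eq-lower}.
\end{proof}

\subsection{Moving the poles}
Next we differentiate \eqref{eq-birkhoff} with respect to the parameters. Arguments of this type are familiar from isomonodromic deformations, see for instance \cite{He}.

\begin{lemma}\label{lem-rigid}
We have $H^0(\P^1_K,\E_\eta(-2))=0$.
\end{lemma}
\begin{proof}
We work over an algebraic closure $\Omega$ of $K$ and take $g$ as in \eqref{eq-birkhoff}. Let $\phi$ be a section of $\E_\eta$ which vanishes twice at $\infty$. By lemma~\ref{lem-vanish} it suffices to show that $\phi$ is a section of $\F_\eta$.

Let $\partial$ be the derivative with respect to a parameter with index $j$, extended to $\Omega(t)$. Put $\xi=g^{-1}\partial g\in(\Lie G^\red)\otimes\Omega(t)$. This is regular away from the points $a_i$. In particular it is regular at $\infty$, because $\partial(t^\lambda)=0$. At $a_i$ write $g=u\gamma_i(z_i)$ with $u\in G^\red(\O_{a_i})$. Then
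\[
\langle\phi,\xi\rangle=\langle\gamma_i\phi,u^{-1}\partial u\rangle+\partial z_i\cdot\langle\gamma_i\phi,\theta_i\rangle,
\]
where $\gamma_i$ and $\theta_i$ are evaluated at $z_i$. The first term is regular at $a_i$, and the second vanishes for $i\ne j$. So the form $\langle\phi,\xi\rangle\,dt$ can have a pole only at $a_j$. The residue theorem gives
\[
\operatorname{Res}_{a_j}\bigl(\partial z_j\cdot\langle\gamma_j\phi,\theta_j\rangle\,dt\bigr)=0.
\]
As the parameter runs through $a_j,c_{j1},\ldots,c_{jr}$, the order of $\partial z_j$ at $a_j$ takes the values $0,1,\ldots,r$. The function $\langle\gamma_j\phi,\theta_j\rangle$ has a pole of order at most $r$. Hence it has no pole.
\end{proof}

\subsection{Construction of the curve}
\begin{proof}[Proof of theorem~\ref{thm-curve}]
By lemma~\ref{lem-rigid} and semicontinuity there is a point $p\in P(k)$ with $H^0(\E_p(-2))=0$. Let $(g_0,\lambda)$ be a solution of \eqref{eq-birkhoff} for this point, with $\Omega=\kb$.

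We first show that $\lambda=0$. By \eqref{eq-type}, $|\langle\alpha,\lambda\rangle|\le1$ for all roots $\alpha$. On the characters of $G_\kb$ the function $\chi\mapsto\sum_j\ord_{\gamma_j}(\chi)$ is additive and Galois invariant. It vanishes on the $k$-characters, hence identically. Since the divisor of $\chi(g_0)$ has degree zero, we get $\langle\chi,\lambda\rangle=0$ for all $\chi$. So $\lambda$ is a cocharacter of the simply connected group $G^\sms$, and lies in the coroot lattice. A non-zero minuscule coweight never lies in this lattice. Thus $\lambda=0$.

It follows that the $G$-bundle on $\P^1_\kb$ with transition functions $\gamma_j(z_j)$ has a reduction to $G^u$. This group is a successive extension of additive groups, and $H^1(\P^1,\O)=0$. Hence the bundle is trivial. In other words, there is an element $g\in G(\kb(t))$, regular away from the $a_j$, with
\begin{equation}\label{eq-poles}
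g\in G(\O_{a_j})\,\gamma_j(z_j)\quad(j\in J).
\end{equation}
Two such elements differ by left multiplication with a morphism $\P^1\to G$, which is constant. So the condition $g(\infty)=1$ makes $g$ unique. Since $p$ is $k$-rational, uniqueness implies $g\in G(k(t))$.

The arcs are admissible, so by \eqref{eq-poles} the rational map $t\mapsto g(t)x$ is defined on all of $\P^1$.

Let $N$ be the smallest closed subgroup containing the image of $g$. It is connected and defined over $k$. The annihilator $W\subset\g^*$ of $\Lie N$ is $N$-stable, so $N$ acts on $\det W$ by a character $\psi$. By \eqref{eq-sum} and \eqref{eq-poles}, the divisor of the rational function $\psi(g)$ has degree $M\,d(\det W)$. Hence $d(\det W)=0$. By proposition~\ref{prop-weights}~b) the space $W$ is $G$-stable, and so $N$ is normal. Now \eqref{eq-poles} shows that all arcs are integral modulo $N$. Thus $N=G$ by c).

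Finally we replace $t$ by $1/t$.
\end{proof}

\section{Curves with a pole at infinity}
If $S$ is non-empty, we may leave the point $\infty$ out of our curves. Let $C\in\{\A^1,\P^1\}$. By a {\em $C$-curve} we mean an element $g\in G(k(t))$ with $g(0)=1$ such that $t\mapsto g(t)x$ extends to a morphism $C\to X$.

For $S\ne\emptyset$ consider those almost $k$-simple factors of $G^\sms$ which are non-compact at some place of $S$. Let $N_S$ be the preimage of their product in $G$. It is a normal subgroup with $G^u\subset N_S\subset G'$.

\begin{proposition}\label{prop-affine}
Let $S\ne\emptyset$, and assume that all $S$-bounded regular functions on $X$ are constant. Let $G_1$ be the closed subgroup generated by $N_S$ and the images of all $\A^1$-curves.

Then $G_1$ contains $G'$, and there is a $G$-morphism from $X$ to the torus $Y=G/G_1$. Moreover all $S$-bounded regular functions on $Y$ are constant.
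\end{proposition}
\begin{proof}
The group $G/N_S$ is reductive with $k$-anisotropic derived group. It therefore has no non-trivial unipotent $k$-subgroup. Hence $G_1/N_S$ is reductive and $Y=G/G_1$ is affine. We realize $Y$ as the closed orbit of a vector $w$, with stabilizer $G_1$, in a representation $V_0$.

Let $\gamma\in G(L((z)))$ be an admissible algebraic arc, and let $a\ne0$ be a primitive element of $L/k$. Using $\gamma(t-a)$ as transition function at the closed point defined by $a$, we obtain a principal $G$-bundle on $\A^1_k$ whose fiber over $0$ is trivial. In characteristic zero every principal $G$-bundle on $\A^1_k$ is constant. For reductive groups this is the theorem of Raghunathan and Ramanathan \cite{RR}, and the unipotent radical plays no role over an affine base. So our bundle is trivial. This gives $g\in G(k(t))$ with $g(0)=1$, regular at all other points of $\A^1$, and with $g\in G(L[[t-a]])\gamma(t-a)$. It is an $\A^1$-curve. Thus $gw=w$, and therefore $\ord_\gamma(w)=0$.

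By lemmas~\ref{lem-spec} and~\ref{lem-detect} there is a $G$-morphism $X\to V_0$ with $x\mapsto w$. Its image is $Y$. In particular the $S$-bounded regular functions on $Y$ are constant.

Let $R$ be the radical of $G$. As before, $Y'=G/RG_1$ is affine. It is homogeneous under $G'/N_S$. For $v\in S$ the group $(G'/N_S)(k_v)$ is compact and has finitely many orbits in $Y'(k_v)$. So all regular functions on $Y'$ are $S$-bounded, and $Y'$ is a point. Hence $G_1/N_S$ contains the derived group of $G/N_S$, that is, $G'\subset G_1$.
\end{proof}

The torus $Y$ is trivial if $\O(X_\kb)^*=\kb^*$. In general it need not be, and for such $X$ our conventions have to be made precise. Already for $X=\mathbb G_m$ over $\Q$ and $S=\{p\}$ strong approximation fails. The reason is the product formula: a non-constant unit stays bounded at $S$ on the rational points of a compact subset of $X(\Ad^S)$, although it is unbounded on $X(k_p)$. Non-constant units are thus a separate obstruction. Accordingly, {\em question~\ref{question} for $S\ne\emptyset$ and both parts of theorem~\ref{thm-S} are asserted only under the standing hypothesis}
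\begin{equation}\label{eq-units}
\O(X_\kb)^*=\kb^*,
\end{equation}
as is the corresponding statement of \cite{Ca}. Theorem~\ref{thm-empty} needs no such hypothesis.

\begin{corollary}\label{cor-affine}
In the situation of proposition~\ref{prop-affine} assume \eqref{eq-units}. Then $G$ is generated by $N_S$ and the images of finitely many $\A^1$-curves.
\end{corollary}
\begin{proof}
The characters of $Y_\kb$ pull back to units on $X_\kb$, so $G_1=G$. Finitely many curves suffice because the subgroups they generate with $N_S$ are connected.
\end{proof}

\section{Adelic orbits}
We treat the two cases together. Put $(C,N)=(\P^1,1)$ if $S=\emptyset$, and $(C,N)=(\A^1,N_S)$ otherwise. In either case $C(k)$ is dense in $C(\Ad^S)$ and $N(k)$ is dense in $N(\Ad^S)$, the latter by the theorem of Kneser and Platonov. Let $G_\infty^0$ be the identity component of $\prod_{v|\infty}G(k_v)$.

\begin{proposition}\label{prop-orbit}
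Assume that $G$ is generated by $N$ and the images of $C$-curves $g_1,\ldots,g_m$.

Then the closure $Z$ of $G(k)x$ in $X(\Ad^S)$ is stable under $G_\infty^0\cdot G'(\Ad)$.
\end{proposition}
\begin{proof}
The stabilizer $\Sigma$ of $Z$ in $G(\Ad)$ is a closed subgroup. It contains $G(k)$ and the groups $G(k_v)$ for $v\in S$. Hence it contains $N(\Ad)$. Note also that if a subgroup $\Delta\subset G(\Ad)$ is normalized by $G(k)$ and satisfies $\Delta x\subset Z$, then $\Delta\subset\Sigma$.

For $v\notin S$ let $\Gamma_v\subset G(k_v)\subset G(\Ad)$ be the closed subgroup generated by the values $g_i(s)$, $s\in k$.

{\em Step 1: $\Gamma_vx\subset Z$.}
Suppose that $h\in G(k_v)$ satisfies $hx\in Z$. Let $g$ be one of the $g_i$, and let $s,s'\in k$ be points where $g$ is regular. Choose $t_n\in k$ converging in $C(\Ad^S)$ to the point with component $s'$ at $v$ and $s$ at all other places. The elements $g(s)^{-1}g(t_n)$ lie in $G(k)$, so they carry $hx$ into $Z$. At $v$ the resulting points converge to $g(s)^{-1}g(s')hx$. Since $t\mapsto g(t)x$ is a morphism on all of $C$, they converge to $x$ in $X(\Ad^{S\cup\{v\}})$. So $g(s)^{-1}g(s')h\in G(k_v)$ has the same property as $h$. Taking $s=0$ or $s'=0$, we conclude by induction and passage to the closure.

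{\em Step 2: $G_\infty^0$ and $G^u(\Ad)$ lie in $\Sigma$.}
By our assumption some product map
\[
(h,s_1,\ldots,s_q)\mapsto h\,g_{i_1}(s_1)^{\pm1}\cdots g_{i_q}(s_q)^{\pm1}
\]
from $N\times\A^q$ to $G$ is dominant, and thus smooth at some $k_v$-point. So the subgroup $N(k_v)\Gamma_v$ is open in $G(k_v)$. For archimedean $v$ it contains the identity component. With step~1 this gives $G_\infty^0\subset\Sigma$. Strong approximation for unipotent groups now shows $G^u(\Ad)\subset\Sigma$.

{\em Step 3: $G'(\Ad)\subset\Sigma$.}
Choose a finite place $v\notin S$ such that $G^\red$ splits over $k_v$ and all poles of the $g_i$ are $k_v$-rational. Let $\Delta$ be the image of $N(k_v)\Gamma_v$ in $G^\red(k_v)$. It is an open subgroup. We show that it contains $Q(k_v)$ for every almost simple factor $Q$ of $G^\sms_{k_v}$.

This is clear if $Q$ lies in the image of $N$. Otherwise some $g_i$ has non-constant image in the adjoint group $Q^{\rm ad}$. This image has a pole, which is $k_v$-rational. So the image of $\Delta$ in $Q^{\rm ad}(k_v)$ is open and unbounded. By a theorem of Tits (see \cite{Pr}), such a subgroup contains the image of $Q(k_v)$. Therefore the open subgroup $\Delta\cap Q(k_v)$, which is normalized by $\Delta$, is normal in $Q(k_v)$. As $Q$ is split and simply connected, the proper normal subgroups of $Q(k_v)$ are central. Hence $Q(k_v)\subset\Delta$.

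We obtain $G'(k_v)\subset G^u(k_v)N(k_v)\Gamma_v$. By steps 1 and 2, $G'(k_v)x\subset Z$, and so $G'(k_v)\subset\Sigma$. Finally, $G'(k)G'(k_v)$ is dense in $G'(\Ad)$ by strong approximation.
\end{proof}

\section{Brauer groups}
Assume $X(\Ad)^{\Br}\ne\emptyset$. A smooth compactification of $X$ is then a compactification of $U$ with non-empty Brauer--Manin set. By Borovoi's theorem \cite{Bv} there is a point $x_0\in U(k)$. Let $H$ be its stabilizer and $\pi:G\to U$ the orbit map.

Let $B$ be the group of all $b\in\Br U$ with $b(x_0)=0$ for which $\pi^*b$ vanishes in $\Br G_\kb$. We use the following three results.

\begin{enumerate}
\item[(B1)] (\cite{Ca}, \S3.) For $b\in B$, $h\in G(\Ad)$ and $y\in U(\Ad)$ the Brauer--Manin pairing satisfies
\[
\langle b,hy\rangle=\langle\pi^*b,h\rangle+\langle b,y\rangle.
\]
In particular $\chi_b=\langle\pi^*b,\cdot\rangle$ is a continuous character of $G(\Ad)$, trivial on $G(k)$ and on $G^0_\infty$.
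\item[(B2)] (\cite{BD}, main theorem~1.4.) If $v$ is a finite place at which $G^\sms$ splits, then every point of $U(\Ad)$ orthogonal to $B$ lies in the closure of $G^0_\infty\,G'(k_v)\,U(k)$.
\item[(B3)] (Harari; see \cite{CTS}, theorem~13.4.1.) Let $\X$ be an integral model of $X$ and $b\in\Br U\setminus\Br X$. Then for infinitely many $v$ the class $b$ takes a non-zero value on $U(k_v)\cap\X(\O_v)$.
\end{enumerate}

\subsection{A finite subgroup}
\begin{lemma}\label{lem-finite}
Let $K$ be a compact open subgroup of the group of finite adelic points of $G$. Then $B_K=\{b\in B:\chi_b|_K=0\}$ is finite.
\end{lemma}
\begin{proof}
By Borel's theorem \cite{Bo} the set $G^0_\infty K\backslash G(\Ad)/G(k)$ is finite. The characters $\chi_b$ with $b\in B_K$ factor through this set. So they have bounded order, and there are only finitely many of them.

It remains to see that $b\mapsto\chi_b$ has finite kernel. The kernel of $\pi^*$ is a quotient of the finite group $\Pic H$ (\cite{Sa}, proposition~6.10). Since $\Pic G_\kb=0$, the class $\pi^*b$ comes from an element of $H^2(k,\widehat{G^\tor})$. For finite $v$ the map $G(k_v)\to G^\tor(k_v)$ is onto, because $H^1(k_v,G')$ is trivial. If $\chi_b=0$, local duality therefore shows that this element vanishes at all finite places. Such elements form a finite group.
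\end{proof}

\subsection{Passing to the open orbit}
The next statement is a variant of the results in \cite{Ca}, \S4. We give the proof because we need it without any assumption on $G$ at infinity.

\begin{proposition}\label{prop-brauer}
The closure of $G_\infty^0\,G'(\Ad)\,U(k)$ in $X(\Ad)$ contains $X(\Ad)^{\Br}$.
\end{proposition}
\begin{proof}
Let $W=\prod W_v$ be an open neighbourhood of a point $(a_v)\in X(\Ad)^{\Br}$, with $W_v$ compact for finite $v$. We may replace $W$ by $G^0_\infty W$. There is a compact open subgroup $K$ as in lemma~\ref{lem-finite} which stabilizes $W$.

Choose a finite set $T$ of places, containing the archimedean ones, such that for $v\notin T$ we have $x_0\in W_v=\X(\O_v)$ and the group $B_K\cap\Br X$ vanishes on $\X(\O_v)$. For $v\in T$ choose $y_v\in W_v\cap U(k_v)$ close to $a_v$. Then the character
\[
\rho(b)=\sum_{v\in T}\operatorname{inv}_vb(y_v)
\]
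of $B_K$ is trivial on $B_K\cap\Br X$.

Let $\Theta$ be the set of those characters of $B_K$ which, for infinitely many $v$, are given by evaluation at a point of $U(k_v)\cap\X(\O_v)$. By (B3), an element of $B_K$ killed by $\Theta$ lies in $\Br X$. As $B_K$ is finite, $-\rho$ is therefore a sum of elements of $\Theta$. We realize the summands by points $y_v$ at distinct places outside $T$, and put $y_v=x_0$ at the remaining places. This gives a point $y\in U(\Ad)\cap W$ orthogonal to $B_K$.

The group $B/B_K$ embeds into the character group of the compact group $K$. By duality $K\to\Hom(B/B_K,\Q/\Z)$ is onto. In view of (B1) we may thus translate $y$ by an element of $K$ so that it becomes orthogonal to all of $B$. It still lies in $W$. Now apply (B2).
\end{proof}

\section{Strong approximation}
We now prove theorem~\ref{thm-empty}, and theorem~\ref{thm-S} under its standing hypothesis \eqref{eq-units}.

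\begin{proof}[Sufficiency]
Let $x\in U(k)$. The hypothesis of proposition~\ref{prop-orbit} holds by theorem~\ref{thm-curve} if $S=\emptyset$, and by corollary~\ref{cor-affine} otherwise. So the closure of $X(k)$ in $X(\Ad^S)$ contains the projection of $G^0_\infty\,G'(\Ad)\,U(k)$. By proposition~\ref{prop-brauer} it contains the projection of $X(\Ad)^{\Br}$.
\end{proof}

\begin{proof}[Necessity for $S=\emptyset$]
Let $f\in\O(X)$ and $x\in U(k)$. Since $k$ is closed in $\Ad$, the function $f$ maps the closure of $X(k)$ into $k$. By assumption this closure contains the connected set $G^0_\infty x\subset X(\Ad)^{\Br}$. As $k$ is discrete, $f$ is constant on this set. By Zariski density $f$ is constant.
\end{proof}

\begin{proof}[Necessity for $S\ne\emptyset$]
Let $f$ be $S$-bounded and $x\in U(k)$. Choose a finite place $w\notin S$ and a compact open subgroup $K'\subset G'(k_w)$. All Brauer classes on $G'$ are constant, so $K'x\subset X(\Ad)^{\Br}$. On the rational points of a compact neighbourhood of $K'x$ in $X(\Ad^S)$, the function $f$ takes only finitely many values. By approximation it takes only finitely many values on $K'x$. Hence it is constant on $G'x$. Since $U(k)$ is Zariski dense, $f$ is $G'$-invariant.

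We may therefore write $f=\sum f_\chi$ with non-zero $f_\chi\in\O(X_\kb)$, where the $\chi$ are distinct characters of $G^\tor_\kb$ and $f_\chi(hx)=\chi(h)f_\chi(x)$. Fix $v\in S$. Every $k_v$-cocharacter of $G^\tor$ has a positive multiple which lifts to a $k_v$-cocharacter $\nu$ of $G$. For $h\in G(k_v)$ the Laurent polynomial $s\mapsto f(\nu(s)hx)$ is bounded on $k_v^*$, hence constant. So each $\chi$ in the sum is orthogonal to all $k_v$-cocharacters of $G^\tor$. The product of its conjugates under a decomposition group at $v$ is then trivial.

These conjugates also occur in the sum, and the product of the corresponding components is a non-zero constant. Thus every $f_\chi$ is a unit. By \eqref{eq-units}, $f$ is constant.
\end{proof}

\section{Homogeneous spaces}
\begin{proof}[Proof of corollary~\ref{cor-hom}]
a) The variety $Y$ is quasi-affine and $\O(H^\sharp/H)=k$ (see \cite{BB}, \cite{Gs}). In particular $H^\sharp$ is connected. For $y\in Y(k)$ the fiber $X_y$ is homogeneous under the stabilizer of $y$, it has connected geometric stabilizers, and $\O(X_y)=k$. By theorem~\ref{thm-empty} the closure of $X_y(k)$ in the closed subspace $X_y(\Ad)$ of $X(\Ad)$ is $X_y(\Ad)^{\Br}$.

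On the other hand, let a sequence in $X(k)$ converge in $X(\Ad)$. Since $Y$ embeds into an affine space and $k$ is discrete in $\Ad$, the image of the sequence in $Y(k)$ is eventually constant. This proves a).

b) Suppose that $H$ is epimorphic. Then so is its identity component $H^0$, because $\O(G/H^0)$ is integral over $\O(G/H)$. We may thus assume that $H$ is connected. Let $x\in X(k)$ be the base point. By theorem~\ref{thm-curve} and proposition~\ref{prop-orbit}, $G(k)x$ is dense in $G(\Ad)x$. The orbit map $G(\Ad)\to X(\Ad)$ is open, as $H$ is connected. Hence $G(k)H(\Ad)$ is dense in $G(\Ad)$.

Conversely, if this set is dense, then $G^0_\infty x$ lies in the closure of $X(k)$. As in \S7 this forces $\O(X)=k$.
\end{proof}

\end{document}
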